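\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{example}{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy
\title[A criterion of spectral synthesis for exponentials]
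{A criterion of spectral synthesis \\ for exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a complete and minimal system of
exponentials on an interval to be hereditarily complete. It applies whenever the
frequencies lie in a strip and the modulus $\omega$ of the generating function on a
horizontal line oscillates at most polynomially. This covers all bounded perturbations
of the integers and all uniformly minimal systems with real frequencies. Synthesis fails
if and only if some real $\psi$ with $\psi/\omega\in L^2$ has an outer Cauchy integral
$\Psi$ such that $\omega(x)/\big((1+|x|)\Psi(x+i)\big)\in L^2$. Thus, in this class
synthesis depends only on the size of the generating function. We show that this is
false for general complex frequencies. For generating functions which are of constant
size off a set of arbitrary shape, the criterion becomes explicit and involves the
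logarithmic length of the set together with a second series.
\end{abstract}

\maketitle

\section{Introduction}

A system $\{v_n\}_{n\in\N}$ in a Hilbert space is called {\it exact} if it is complete
and minimal. Together with its biorthogonal system $\{w_n\}$, it assigns to each vector
$f$ the formal series
$$
\sum_{n\in\N}(f,w_n)v_n .
$$
The least one can ask of this series is that $f$ belong to the closed linear span of its
terms. If this is so for every $f$, the system is called {\it hereditarily complete}. An
equivalent requirement is that every mixed system
$\{v_n\}_{n\in A}\cup\{w_n\}_{n\notin A}$ be complete. One also says that the system
admits {\it spectral synthesis}, because for eigenvectors of a compact operator this
property governs whether invariant subspaces are spanned by the eigenvectors they
contain \cite{markus}.

\subsection{Exponential systems}
Let $\Lambda\subset\Cm$ be such that $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ is exact
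in $L^2(-\pi,\pi)$. For brevity we call $\Lambda$ itself exact, hereditarily complete,
and so on. Its {\it generating function} is
$$
G(z)=\lim_{R\to\infty}\prod_{\lambda\in\Lambda,\ |\lambda|<R}\Big(1-\frac z\lambda\Big),
$$
with the factor $z$ if $0\in\Lambda$; see \cite[Lecture 18]{lev}. The biorthogonal
system is complete by a theorem of Young \cite{young}. Baranov, Belov and Borichev
\cite{bbb1} proved that every mixed system has codimension at most one, and that
codimension one occurs. For related results in de Branges spaces and in weighted spaces
see \cite{bbb2,sem}.

This left the problem of deciding from $G$ which systems are hereditarily complete
\cite[Problem 6]{bbby}. The Muckenhoupt condition $|G|^2\in(A_2)$ is sufficient
\cite{gt}, and even gives a linear summation method \cite{bl}. The closest earlier work
is that of Baranov, Belov and Kulikov \cite{bbk}, who considered functions $G$ that are
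small off a lacunary sequence of intervals. Under two different sets of regularity
assumptions they showed that synthesis fails if the intervals have finite logarithmic
length and holds if this length is infinite. As far as we know, no criterion was
available outside that setting, and it was not known whether the answer is determined by
the size of $G$ at all.

\subsection{The criterion}
A positive continuous function $\omega$ on $\R$ is {\it tempered} if for some $A\ge0$
and $C>0$
\begin{equation}\label{temp}
\omega(x+t)\le C(1+|t|)^A\omega(x),\qquad x,t\in\R .
\end{equation}
An exact set $\Lambda$ is {\it tempered with weight $\omega$} if $\omega$ is tempered and
$|G(x+ih)|\asymp\omega(x)$ for some finite $h>\sup_{\Lambda}|\im\lambda|$. This class
contains every exact sequence with $\sup_n|\lambda_n-n|<\infty$ and every exact uniformly
minimal system with frequencies in a strip (Proposition \ref{class}). No lacunarity or
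separation is assumed.

Our main result, Theorem \ref{main}, solves the problem for this class. {\it A tempered
set fails to be hereditarily complete if and only if there is a real function $\psi$
whose Cauchy integral
$$
\Ca\psi(z)=\int_\R\frac{\psi(t)}{t-z}\,dt
$$
is outer in the upper half-plane and which satisfies}
\begin{equation}\label{crit}
\int_\R\frac{|\psi(x)|^2}{\omega^2(x)}\,dx+
\int_\R\frac{\omega^2(x)}{|\Ca\psi(x+i)|^2}\,\frac{dx}{1+x^2}<\infty .
\end{equation}
Like the Helson--Szeg\H o condition \cite{hs}, this asks for one auxiliary function. It
involves no partition of $\Lambda$ and no orthogonality relations, and the points of
$\Lambda$ do not appear in it. In particular, two tempered sets with comparable weights
are hereditarily complete or not simultaneously. This stability is lost once the
frequencies may leave every strip (Theorem \ref{complex}).

\subsection{Logarithmic length}
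The logarithmic length of a set $E\subset\R$ is $\int_E\frac{dx}{1+|x|}$. It was
suggested in \cite{bbk} that its finiteness is intrinsic to the failure of synthesis. In
one direction this is true for all exact sets: if synthesis fails, then $|G|^2$ is
asymptotically concentrated on a set of finite logarithmic length (Theorem
\ref{loglen}). Concentration alone is not enough, however. Theorem \ref{explicit} gives
an explicit necessary and sufficient condition for weights which are of size one off a
set of arbitrary shape. Here is a special case.

\begin{example}
Let $a,b\ge0$, $d_k=2^kk^{-b}/10$, and let $\Lambda$ be tempered with the weight given by
$$
\omega^2(x)=1+\sum_{k\ge1}k^{a+b}\Big(1-\frac{|x-2^k|}{d_k}\Big)_+ .
$$
Then $\Lambda$ is hereditarily complete if and only if $b\le1$ or $a\le3$.
\end{example}

Such sets exist by Lemma \ref{atom}. The inequality $b\le 1$ says that the intervals
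$[2^k-d_k,2^k+d_k]$ have infinite logarithmic length. The threshold $a=3$ has no
counterpart in \cite{bbk}.

\subsection{Paley--Wiener space}
We work in the space $PW_\pi$ of entire functions of exponential type at most $\pi$ which
are square integrable on $\R$. The Fourier transform turns exponentials into reproducing
kernels, and the biorthogonal system into
$G_\lambda(z)=\frac{G(z)}{G'(\lambda)(z-\lambda)}$. We use the following standard facts
\cite[Lectures 16--18]{lev}. The function $G$ is of Cartwright class and has type $\pi$
in both half-planes. We have $G/(1+|x|)\in L^2(\R)$ and $G\notin L^2(\R)$, and no nonzero
element of $PW_\pi$ vanishes on $\Lambda$.

The set $\Lambda$ fails to be hereditarily complete exactly when some $f\in PW_\pi$
satisfies
\begin{equation}\label{fail1}
\|f\|=1,\qquad f(\lambda)\,(G_\lambda,f)=0,\quad\lambda\in\Lambda .
\end{equation}
To prove failure it suffices to find $\Lambda_1\subset\Lambda$, a function $f\in PW_\pi$
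and a bounded linear functional $\LL$ on $PW_\pi$ such that
\begin{equation}\label{fail2}
f|_{\Lambda\setminus\Lambda_1}=0,\qquad
\LL(G_\lambda)=0\ \ (\lambda\in\Lambda_1),\qquad \LL(f)\ne0 .
\end{equation}
Indeed, the component of $f$ orthogonal to $\{G_\lambda\}_{\lambda\in\Lambda_1}$ then
satisfies \eqref{fail1} after normalization.

Throughout, $z=x+iy$, $S_r=\{|y|\le r\}$, $D(z,r)$ is an open disc, $dA$ is area measure,
and $P_s$ is the Poisson kernel. We write $U\lesssim V$ if $U\le CV$ with a constant $C$,
and $U\asymp V$ if also $V\lesssim U$. Values of Cauchy integrals on $\R$ are boundary
values from above. A nonzero holomorphic function with nonnegative imaginary part in a
half-plane is outer; we use this repeatedly.

\subsection*{Organization of the paper}
Section \ref{s2} contains the statement of the criterion and the facts about tempered
sets which we need. Necessity is proved in Section \ref{s3}. Sufficiency, which is the
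main part of the work, is proved in Section \ref{s4}. Explicit conditions are derived in
Section \ref{s5}, and the example with complex frequencies is given in Section \ref{s6}.
In Section \ref{s7} we answer the question with which \cite{bbk} ends.
\bigskip

\section{Tempered systems}\label{s2}

\begin{theorem}\label{main}
Let $\Lambda$ be an exact set, tempered with weight $\omega$. The following are
equivalent.
\begin{enumerate}
\item[(i)] $\Lambda$ is not hereditarily complete.
\item[(ii)] There is a real function $\psi$ such that $\Ca\psi$ is outer in the upper
half-plane and \eqref{crit} holds.
\item[(iii)] There are $h>0$ and a complex function $\psi$ with $\psi/\omega\in L^2(\R)$
such that $\Ca\psi$ is outer in each of the half-planes $\{\pm y>h\}$ and
\begin{equation}\label{crit2}
\int_\R\frac{\omega^2(x)}{|\Ca\psi(x\pm ih)|^2}\,\frac{dx}{1+x^2}<\infty .
\end{equation}
\end{enumerate}
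\end{theorem}

The Cauchy integrals converge absolutely, since $\omega/(1+|x|)\in L^2(\R)$. From
\eqref{temp} and the bound $|\partial_sP_s(t)|\le (t^2+s^2)^{-1}$ we get
\begin{equation}\label{pois}
|P_s*\log\omega-\log\omega|\le A\log(1+s)+C,\qquad
|\partial_s(P_s*\log\omega)|\lesssim\frac{\log(2+s)}{s} .
\end{equation}

\begin{remark}\label{up}
Suppose that $\Ca\psi$ is outer in $\{y>h\}$, where $h\ge0$, and that the integral in
\eqref{crit2} converges on the line $y=h$. Then it converges on every higher line.
Indeed, let $O$ be the outer function in $\{y>h\}$ with boundary modulus $\omega$. Then
$O/((z+i)\Ca\psi)$ is outer and has square integrable boundary values, so it lies in
$H^2$. By \eqref{pois}, $|O|\asymp\omega$ on each horizontal line.
\end{remark}

\begin{lemma}\label{basic}
Let $\Lambda$ be tempered with weight $\omega$.
\begin{enumerate}
\item[(a)] There are $M,\ell\ge1$ such that every closed vertical strip of width $1$
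contains at most $M$ points of $\Lambda$, and every open vertical strip of width $\ell$
contains at least one.
\item[(b)] For each $\delta>0$,
\begin{align*}
|G(z)|&\lesssim e^{\pi|y|}(1+|y|)^{A}\,\omega(x),&& z\in\Cm,\\
|G(z)|&\gtrsim e^{\pi|y|}(1+|y|)^{-A}\,\omega(x),&& \dist(z,\Lambda)\ge\delta .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\omega(x)=|G(x+ih)|$. The function $e^{i\pi z}G$ is outer in $\{y>h\}$, so
$\log|G(z)|=\pi(y-h)+P_{y-h}*\log\omega(x)$ there. By \eqref{pois} this gives (b) for
$y\ge h$, and also
$$
\sum_{\lambda\in\Lambda}\frac{y-\im\lambda}{|z-\lambda|^2}=\partial_y\log|G(z)|
=\pi+O\Big(\frac{\log(2+y)}{y}\Big),\qquad y\ge h+1,
$$
uniformly in $x$. The choice $y=h+1$ yields $M$. For a large fixed $y$ the sum exceeds
$\pi/2$, while the points with $|\re\lambda-x|\ge\ell/2$ contribute $O(y/\ell)$. This
yields $\ell$.

If $z,z'\in S_r$ have the same real part and $\dist(z',\Lambda)\ge\delta$, then
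$$
\Big|\frac{G(z)}{G(z')}\Big|^2\le\prod_{\lambda\in\Lambda}
\Big(1+\frac{C_r}{|z'-\lambda|^2}\Big)\lesssim1 .
$$
This proves (b) in $S_h$. In particular $|G(x-ih)|\asymp\omega(x)$, and the half-plane
$\{y\le-h\}$ is treated like the upper one.
\end{proof}

\begin{proposition}\label{class}
An exact set $\Lambda$ contained in a horizontal strip is tempered in each of the
following cases\textup:
\begin{enumerate}
\item[(a)] $\Lambda=\{\lambda_n\}_{n\in\Z}$ and $\sup_n|\lambda_n-n|<\infty$\textup;
\item[(b)] the system is uniformly minimal, that is, $\sup_\lambda\|G_\lambda\|<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $h>2\sup|\lambda_n-n|$ and $z=x+ih$. Comparing $G$ with $\sin\pi z$ factor by
factor, we obtain for real $t$
$$
\bigg|\log\Big|\frac{G(z+t)}{G(z)}\Big|\bigg|\lesssim
1+\sum_n\frac{|t|}{|z-n|\,|z+t-n|}\lesssim\log(2+|t|).
$$

(b) Let $h>\sup|\im\lambda|$. The functions $G_\lambda(\cdot+\re\lambda)$ form a normal
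family. Each limit function is a nonzero element of $PW_\pi$, and by Hurwitz's theorem it
has no zeros on the line $y=h$. A nonzero element of $PW_\pi$ has zeros with arbitrarily
large positive and negative real parts \cite[Lecture 17]{lev}. Hence the gaps between the
numbers $\re\lambda$ are bounded by some $\ell$, and $|G_\lambda(x+ih)|\asymp1$ whenever
$|x-\re\lambda|\le\ell$. Given $x$, choose such a point $\lambda$. Since the functions
$G_\lambda$ are uniformly bounded on the line $y=h$,
\[
|G(x+t+ih)|\lesssim(1+|t|)|G'(\lambda)|\asymp(1+|t|)|G(x+ih)|. \qedhere
\]
\end{proof}

The next lemma shows that every admissible weight occurs. It is the usual atomization of
a Riesz measure; compare \cite{ls}.

\begin{lemma}\label{atom}
Let $\omega>0$ be continuous and $|\log\omega(x+t)-\log\omega(x)|\lesssim1+|t|^{1/2}$.
There is an entire function $G_0$ with real, simple, separated zeros such that
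$|G_0(z)|\lesssim\omega(x)$ in each horizontal strip and, at any fixed positive distance
from the zeros,
$$
\log|G_0(z)|=\pi|y|+\log\omega(x)+O(1+|y|^{1/2}).
$$
If $\omega$ is tempered, $\omega\notin L^2(\R)$ and $\omega/(1+|x|)\in L^2(\R)$, then the
zero set of $G_0$ is exact and tempered with weight $\omega$.
\end{lemma}

\begin{proof}
Now $P_s*\log\omega=\log\omega+O(s^{1/2})$ and $\partial_s(P_s*\log\omega)=O(s^{-1/2})$
for $s\ge1$. So for a large fixed $s$ the function
$U(z)=\pi|y|+P_{s+|y|}*\log\omega(x)$ is subharmonic, and its Riesz measure is
$\mu(x)\,dx$ on $\R$ with $\frac12\le\mu\le\frac32$. Split $\R$ into intervals $\Delta_n$
of unit mass, and let $\lambda_n$ be their centres of mass. In the series
$$
U_1(z)=\sum_n\int_{\Delta_n}\big(\log|z-\lambda_n|-\log|z-t|\big)\mu(t)\,dt
$$
the distant terms are $O(|z-\lambda_n|^{-2})$. Hence $U_1$ is bounded above, and is
bounded away from the points $\lambda_n$. The Riesz measure of $U+U_1$ is
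$\sum\delta_{\lambda_n}$, so $U+U_1=\log|G_0|$ with $G_0$ entire.

Under the additional assumptions, $G_0/(z-\lambda_n)\in PW_\pi$. If $T$ is entire and
$G_0T\in PW_\pi$, then $T$ is a polynomial by \eqref{pois}, and $\omega T\in L^2(\R)$.
Therefore $T=0$. So the zero set is exact, and $G_0$ is a constant multiple of its
generating function.
\end{proof}

We end with two tools. Suppose that a set has at most $M'$ points in each vertical strip
of width $1$, and that $\delta\le1/(20M')$. Then each component of the union of the
$\delta$-discs around its points consists of at most $M'$ discs, and so has diameter at
most $1/10$. By the maximum principle, a bound by a tempered function or a polynomial
which holds outside the discs extends inside them, provided that the function being
estimated is holomorphic there.

Let $\Lambda$ be tempered, $\delta\le1/(20M)$ and $\Gamma\subset\Lambda$. Let $U$ be the
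union of those components of $\bigcup_{\lambda\in\Lambda}D(\lambda,\delta)$ which meet
$\Gamma$. Put
\begin{equation}\label{cut}
\chi_\Gamma=1-\mathbf 1_U*\eta,
\end{equation}
where $\eta$ is a smooth probability density supported in $D(0,\delta/2)$. This function
has bounded gradient, vanishes on $\Gamma$, and equals $1$ where $\dist(z,\Gamma)\ge1$.
It is constant on each disc $D(\lambda,\delta/2)$, $\lambda\in\Lambda$.

\begin{lemma}\label{pomp}
Let $\Phi\in C^\infty(\Cm)$ have polynomial growth, and let $\Phi(i2^k)\to0$ as
$k\to\infty$. If $\db\Phi$ is supported in a horizontal strip and
$\db\Phi/(1+|z|)\in L^1(dA)$, then
$$
\Phi(z)=\frac1\pi\int\frac{\db\Phi(\zeta)}{z-\zeta}\,dA(\zeta).
$$
\end{lemma}

\begin{proof}
The difference of the two sides is entire, and its $L^1$ norm over $D(0,R)$ grows
polynomially in $R$. So it is a polynomial. It tends to zero along the points $i2^k$.
\end{proof}
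\bigskip

\section{Necessity of the condition}\label{s3}

The starting point is an identity whose discrete versions appear in \cite[Section
2]{bbb1} and \cite[Section 4]{bbk}. It comes at first with an unknown additive constant.
We show that this constant vanishes for every exact set.

\begin{proposition}\label{ident}
Let $\Lambda\subset\Cm$ be exact and let $f$ satisfy \eqref{fail1}. Put
$\Psi=\Ca(G\bar f)$ and $X=\Ca(|f|^2)$. Then
\begin{equation}\label{id}
f(z)\Psi(z)=G(z)X(z),\qquad z\in\Cm\setminus\R .
\end{equation}
\end{proposition}

\begin{proof}
The function
$$
W(z)=\int_\R\frac{f(z)G(t)-G(z)f(t)}{t-z}\,\overline{f(t)}\,dt
$$
is entire, is $O\big((1+|z|)e^{\pi|y|}\big)$, and equals $f\Psi-GX$ off $\R$. It vanishes
on $\Lambda$ by \eqref{fail1}, so $W=GT$ with $T$ entire. On the line $y=1$ we have
$|\Psi|\lesssim1+|x|$ and $|X|\le1$. Hence $G\cdot(T-T(0))/z=(W-T(0)G)/z$ belongs to
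$PW_\pi$. It vanishes on $\Lambda$, so $T$ is a constant $c$ and $f\Psi=G(X+c)$.

Suppose that $c\ne0$, and put
\begin{equation}\label{V}
V(s)=\int_\R\frac{|G(x)|^2}{x^2+s^2}\,dx .
\end{equation}
Both $f(x\pm i)$ and $X(x\pm i)$ tend to zero as $|x|\to\infty$. So for each $\eta>0$ and
all large $|x|$,
$$
|G(x\pm i)|^2\le\eta|\Psi(x\pm i)|^2\le\eta\int_\R\frac{|G(t)|^2}{1+(x-t)^2}\,dt .
$$
For $s\ge2$ the function $G/(z+is)$ lies in the Hardy space $H^2$ of the strip $|y|<1$.
Its $L^2$ norm on $\R$ is thus at most the larger of its norms on the two boundary lines.
This gives $V(s)\le C_\eta s^{-2}+C\eta V(s)$ with an absolute constant $C$. For small
$\eta$ it follows that $s^2V(s)$ is bounded, which is impossible since $G\notin L^2(\R)$.
\end{proof}

\begin{proposition}\label{nec}
In Theorem \ref{main}, \textup{(i)} implies \textup{(iii)}. If $\Lambda\subset\R$, then
\textup{(i)} implies \textup{(ii)}.
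\end{proposition}

\begin{proof}
Let $f$ satisfy \eqref{fail1} and put $\psi=G\bar f$. Then $\psi/\omega\in L^2(\R)$ by
Lemma \ref{basic}. Fix any $h>\sup|\im\lambda|$ and write \eqref{id} as
\begin{equation}\label{fact}
(e^{i\pi z}f)\cdot\Psi=(e^{i\pi z}G)\cdot X .
\end{equation}
Both factors on the left belong to the Smirnov class of the upper half-plane, and both
factors on the right are outer in $\{y>h\}$. Hence $\Psi$ is outer in $\{y>h\}$. Next,
$|f(x+ih)|^2\lesssim P_h*|f|^2(x)=\pi^{-1}\im X(x+ih)$. So on the line $y=h$
$$
\frac{\omega^2}{|\Psi|^2}\asymp\frac{|f|^2}{|X|^2}\lesssim\im\Big(-\frac1X\Big).
$$
The right-hand side is positive and harmonic in the upper half-plane, and is therefore
integrable against $dx/(1+x^2)$ on horizontal lines. The lower half-plane is symmetric,
and (iii) follows.

If $\Lambda\subset\R$, then every mixed system consists of real functions, so $f$ and
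$\psi$ can be taken real. The right-hand side of \eqref{fact} is now outer in the whole
upper half-plane, and we may take $h=1$.
\end{proof}
\bigskip

\section{Sufficiency of the condition}\label{s4}

\begin{theorem}\label{suff}
In Theorem \ref{main}, \textup{(iii)} implies \textup{(i)}.
\end{theorem}

This completes the proof of Theorem \ref{main}. Indeed, (i) and (iii) are then
equivalent, and (ii) implies (iii) by symmetry. If (iii) holds, use Lemma \ref{atom} to
find a real exact set with the same weight. It is not hereditarily complete by Theorem
\ref{suff}, and Proposition \ref{nec} applied to it gives (ii).

Here is the idea of the proof. If $\Ca\psi$ were a meromorphic function with all its
zeros in $\Lambda$, we could try $f=G/(z\Ca\psi)$ in \eqref{fail2} and define $\LL$ by
the residues of $\Ca\psi$. In reality there are two kinds of places on the line. Where
$\Ca\psi$ is not much larger than $\psi$, we can afford to cut it off near all points of
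$\Lambda$. Elsewhere $\Ca\psi$ is close to a polynomial of bounded degree, so it has few
zeros, and these can be moved to $\Lambda$. It still has a small jump there, and cutting
it off everywhere would cost too much. We concentrate the effect of the jump on a sparse
random set, where the cost is finite.

\begin{proof}[Proof of Theorem \ref{suff}]
By Remark \ref{up} we may assume that $h\ge2$ and $\Lambda\subset S_{h-1}$. The functions
$e^{\pm i\pi z}G/(z\Ca\psi)$ are outer in $\{\pm y>h\}$ and have square integrable
boundary values, so they belong to $H^2$. Consequently,
\begin{equation}\label{hardy}
\frac{G}{z\,\Ca\psi}\in L^2(S_{8h}\setminus S_h,dA),\qquad
\Big|\frac{G(z)}{z\,\Ca\psi(z)}\Big|\lesssim e^{\pi|y|}\quad(|y|\ge2h).
\end{equation}
With $M$ and $\ell$ from Lemma \ref{basic}, fix an integer $N\ge A+1$ and put
$$
\delta=\frac1{20(M+N)},\qquad R=2N\ell+1 .
$$

\medskip\noindent
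{\bf Step 1. Local structure of the Cauchy integral.}
Put
$$
b(x)=\int_\R\frac{|\psi(t)|}{\omega(t)}\,\frac{dt}{1+(x-t)^2},\qquad a=\omega b,\qquad
H(z)=\int_\R\frac{1-e^{-(t-z)^2}}{t-z}\,\psi(t)\,dt .
$$
The functions $a$ and $b$ are tempered, $b\in L^2(\R)$, and $H$ is entire. In a
horizontal strip the $N$th derivative of $(1-e^{-u^2})/u$ is $O((1+|u|)^{-N-1})$. Since
$\omega(t)\lesssim\omega(x)(1+|t-x|)^{N-1}$, we have in each strip $S_r$
\begin{equation}\label{HN}
|H^{(N)}(z)|\lesssim a(x),\qquad\quad |H(z)-\Ca\psi(z)|\lesssim a(x)\quad(|y|\ge1).
\end{equation}
Define
$$
m(x)=a(x)+\sum_{j<N}|H^{(j)}(x)|,\qquad \eps(x)=\frac{a(x)}{m(x)}\in(0,1].
$$
By Taylor's formula and \eqref{HN}, $m$ is tempered and $|H(z)|\lesssim m(x)$ in each
strip. In particular $\eps$ is tempered and $|\Ca\psi(x+ih)|\lesssim m(x)$. So
\eqref{crit2} gives
\begin{equation}\label{beta}
\beta(x):=\frac{\omega(x)}{(1+|x|)m(x)}\in L^2(\R),\qquad
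\frac{\eps(x)}{1+|x|}=b(x)\beta(x)\in L^1(\R).
\end{equation}

Let $\gamma(y)$ be smooth, equal to $0$ for $|y|\le3h$ and to $1$ for $|y|\ge4h$. The
function $\Psi_0=H+\gamma\cdot(\Ca\psi-H)$ is smooth in $\Cm$. It equals $H$ in $S_{3h}$
and $\Ca\psi$ outside $S_{4h}$. Moreover, $|\db\Psi_0|\lesssim a$, and
$|\Psi_0|\lesssim m$ in each strip.

\smallskip\noindent
{\it Claim. There are $c,\eps_0>0$ such that the following holds for every $n\in\Z$ with
$\eps(n)\le\eps_0$. In the rectangle $\{|x-n|\le R,\ |y|\le5h\}$ the function $H$ has
fewer than $N$ zeros, all of them lie in $S_{2h}$, and $|\Psi_0|\ge c\,m(n)$ at the
points whose distance from the zeros of $H$ is at least $\delta$.}
\smallskip

If not, there are integers $n_j$ with $\eps(n_j)\to0$ for which the assertion fails with
$c=1/j$. By \eqref{HN}, along a subsequence $H(n_j+z)/m(n_j)$ converges locally uniformly
to a polynomial $P$ of degree less than $N$ with $\sum_k|P^{(k)}(0)|=1$. The functions
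$\Psi_0(n_j+z)/m(n_j)$ have the same limit, and so do $\Ca\psi(n_j+z)/m(n_j)$ for
$|y|>1$. Since $\Ca\psi$ has no zeros outside $S_h$, neither has $P$, by Hurwitz's
theorem. For large $j$, the zeros of $H(n_j+\cdot)$ in a large fixed disc are close to
those of $P$ and equal to them in number. Thus the assertion holds for large $j$ with a
fixed $c>0$, a contradiction. The Claim is proved.

We fix $c$. The number $\eps_0$ will be decreased once more in Step 3. Call $n$, and the
interval $I_n=[n,n+1)$, {\it good} if $\eps(n)\le\eps_0$ and $n\ne-1,0$. Let $\BB$ be the
union of all other intervals $I_n$.

\medskip\noindent
{\bf Step 2. Moving the zeros to $\Lambda$.}
Let $T=\{t_j\}$ be the zeros of $H$ in $S_{2h}$ whose real parts $s_j=\re t_j$ lie in
good intervals. We count them with multiplicity and index them by consecutive integers,
so that $s_j$ is nondecreasing. By the Claim, for each $j$ fewer than $N$ indices $i$
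satisfy $|s_i-s_j|\le2N\ell$.

We choose distinct points $\lambda_j\in\Lambda$ with $|\re\lambda_j-s_j|<N\ell$, one at a
time. At least $N$ points of $\Lambda$ have real part in $(s_j,s_j+N\ell)$, at least $N$
have real part in $(s_j-N\ell,s_j)$, and fewer than $N$ of these can be taken by other
indices. So the sign of $\re d_j$, where $d_j=\lambda_j-t_j$, is always at our disposal.
Moving away from a fixed index in each direction, we take it opposite to the sign of the
current sum. Then
\begin{equation}\label{bal}
\Big|\sum_{j=p}^{p'}\re d_j\Big|\le2N\ell\qquad\text{for all }p\le p' .
\end{equation}
A similar choice between left and right is made in \cite[Section 2]{bbk}. Put
$$
r(z)=\prod_j\frac{z-\lambda_j}{z-t_j}\,e^{-i\im d_j/s_j}.
$$
For $z$ in a compact set and large $|j|$, the logarithm of the $j$th factor is
$\re d_j/s_j+O(s_j^{-2})$. So the product converges by \eqref{bal} and summation by
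parts. We claim that
\begin{equation}\label{r}
|r(z)|\asymp1,\qquad \dist(z,T\cup\Lambda)\ge\delta .
\end{equation}
For a large constant $C_0$, there are boundedly many factors with $|z-s_j|<C_0$, and each
has modulus $\asymp1$. Hence
$$
\log|r(z)|=O(1)-\sum_{|z-s_j|\ge C_0}
\Big(\frac{(x-s_j)\re d_j}{|z-s_j|^2}+\frac{y\im d_j}{|z-s_j|^2}\Big).
$$
The sum of the second terms is bounded because the points $s_j$ have bounded density.
The sum of the first terms is bounded by \eqref{bal} and summation by parts, because the
function $s\mapsto(x-s)|z-s|^{-2}\mathbf 1_{\{|z-s|\ge C_0\}}$ vanishes at infinity and
has uniformly bounded variation. This proves \eqref{r}.

The poles of $r$ are cancelled by zeros of $H$, so $\Psi_1=r\Psi_0$ is smooth. It is
holomorphic for $|y|<3h$ and for $|y|>4h$, and it vanishes at each $\lambda_j$. By
\eqref{r} and the maximum principle,
\begin{equation}\label{psi1}
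|\db\Psi_1(z)|\lesssim a(x),\qquad |\Psi_1(z)|\lesssim m(x)\quad(z\in S_{8h}).
\end{equation}
By the Claim, the only zeros of $\Psi_1$ outside the set $\{x\in\BB,\ |y|\le4h\}$ are
simple zeros at points $\lambda_j$. Hence the function
$$
f_1(z)=\frac{G(z)}{z\Psi_1(z)}
$$
is smooth off the closure of that set. Lemma \ref{basic}, the Claim and \eqref{r} give
$|f_1(z)|\lesssim\beta(x)$ if $z\in S_{4h}$, $\dist(x,\BB)\ge1/2$ and
$\dist(z,T\cup\Lambda)\ge\delta$. When $\dist(x,\BB)\ge1$, the last restriction is
removed by the maximum principle. Together with \eqref{hardy} and \eqref{beta} this shows
that
\begin{equation}\label{f1}
f_1\in L^2(\Omega,dA),\qquad
\Omega=S_{8h}\setminus\{\dist(x,\BB)<1,\ |y|\le4h\}.
\end{equation}

\medskip\noindent
{\bf Step 3. A random correction.}
For good $n$ let $q_n=\db\Psi_0/\Psi_0$ on $\{x\in I_n,\ 3h\le|y|\le4h\}$, and let $q_n=0$
elsewhere. Put $q=\sum q_n$; all sums in this step are over good $n$. By the Claim,
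$|q_n|\le C\eps(n)$ with $C$ independent of $\eps_0$. Wherever $f_1$ was shown to be
smooth,
\begin{equation}\label{dbf1}
\db f_1=-qf_1 .
\end{equation}
So $f_1Y$ is holomorphic where $\db Y=qY$. As in the similarity principle of Bers and
Vekua \cite{vek}, one solution of this equation is $e^v$, where
$$
v(z)=\frac1\pi\int\frac{q(\zeta)}{z-\zeta}\,dA(\zeta).
$$
The integral converges by \eqref{beta}, and $v$ is continuous and locally in the Sobolev
class $W^{1,2}$. The function $e^v$ may be unbounded, so it cannot serve as $Y$. However,
$$
|v(z)-v(z')|\le C\eps_0\int_{S_{4h}}\frac{|z-z'|\,dA(\zeta)}{|z-\zeta|\,|z'-\zeta|}
\le C'\eps_0\log(2+|z-z'|),
$$
with $C'$ independent of $\eps_0$. We take $\eps_0$ so small that $C'\eps_0\le1/8$. Then
the functions
$$
Y_n(z)=\frac1\pi\int\frac{e^{v(z)-v(\zeta)}}{z-\zeta}\,q_n(\zeta)\,dA(\zeta)
$$
satisfy
$$
\db Y_n=qY_n+q_n,\qquad |Y_n(z)|\lesssim\frac{\eps(n)}{(1+|z-n|)^{7/8}} .
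$$

Let $\xi_n$ be independent random variables which equal $1$ with probability
$p_n=\eps^2(n)$, and $0$ otherwise. Put
$$
Y=1+\sum_n\Big(1-\frac{\xi_n}{p_n}\Big)Y_n .
$$
The coefficients are independent, with mean zero and variance at most $1/p_n$. Therefore
\begin{equation}\label{var}
\Ex|Y(z)-1|^2\lesssim\sum_n\frac1{(1+|z-n|)^{7/4}}\lesssim\frac1{(1+|y|)^{3/4}} .
\end{equation}
In particular, a subsequence of the partial sums converges almost surely in
$L^2((1+|z|)^{-3}dA)$, and hence locally uniformly outside $S_{4h}$, where the terms are
holomorphic. In the sense of distributions,
\begin{equation}\label{dbY}
\db Y=qY-\sum_n\frac{\xi_n}{p_n}\,q_n .
\end{equation}
By \eqref{var}, \eqref{f1} and the identity $p_nm^2(n)/\omega^2(n)=b^2(n)$, each of the
quantities
\begin{equation}\label{finite}
\int_\Cm\frac{|Y|^2\,dA}{(1+|z|)^3},\qquad \int_\Omega|f_1Y|^2dA,\qquad
\sum_{2^k>8h}|Y(i2^k)-1|^2,\qquad \sum_n\xi_n\frac{m^2(n)}{\omega^2(n)}
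\end{equation}
has finite expectation. We fix an outcome for which \eqref{dbY} holds and all four are
finite.

Let $\EE$ be the union of $\BB$ and of the good intervals $I_n$ with $\xi_n=1$. On $\BB$
we have $\eps\gtrsim1$, and so $m/\omega=b/\eps\lesssim b$. Hence
\begin{equation}\label{cost}
\int_{\EE}\frac{m^2(x)}{\omega^2(x)}\,dx<\infty .
\end{equation}
By \eqref{dbf1} and \eqref{dbY}, the function $f_1Y$ is holomorphic off the closure of
$\{x\in\EE,\ |y|\le4h\}$.

\medskip\noindent
{\bf Step 4. Construction of $f$.}
Let $\chi$ be a smooth function with bounded gradient, $0\le\chi\le1$, which equals $0$
on $\{\dist(x,\EE)\le1,\ |y|\le5h\}$ and equals $1$ outside
$\{\dist(x,\EE)\le2,\ |y|\le6h\}$. Then $F=\chi f_1Y$ is smooth in $\Cm$. By
\eqref{finite},
$$
F\in L^2(S_{8h},dA),\qquad \db F=f_1Y\,\db\chi\in L^2(dA).
$$
We correct $F$ to an entire function by means of a Cauchy kernel with a holomorphic
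weight factor, a device familiar from \cite{ba}. The factor is chosen to vanish at all
distant points of $\Lambda$.

Fix $L\ge1$ so large that for every $\zeta$ the polynomial
$$
Q_\zeta(z)=\prod_{\lambda\in\Lambda,\ |\re\lambda-\re\zeta|\le L}(z-\lambda)
$$
has degree at least $3A+2$. By Lemma \ref{basic}(a) this is possible, and the degrees are
bounded. Let $G^\zeta=G/Q_\zeta$, which is entire, and put
$K(z,\zeta)=G^\zeta(z)/G^\zeta(\zeta)$. For $\zeta\in S_{6h}$, Lemma \ref{basic}(b) gives
$$
|G^\zeta(\zeta)|\gtrsim\omega(\re\zeta),\qquad
|G^\zeta(z)|\lesssim e^{\pi|y|}\omega(\re\zeta)(1+|z-\zeta|)^{2A-(3A+2)} .
$$
Inside the $\delta$-discs around $\Lambda$ we have used the maximum principle, applied to
$1/G^\zeta$ in the first estimate and to $G^\zeta$ in the second. Thus
\begin{equation}\label{K}
K(\zeta,\zeta)=1,\qquad |K(z,\zeta)|\lesssim e^{\pi|y|}(1+|z-\zeta|)^{-A-2}.
\end{equation}
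Put
$$
u(z)=\frac1\pi\int\frac{K(z,\zeta)}{z-\zeta}\,\db F(\zeta)\,dA(\zeta),\qquad f=F-u .
$$
The function $u$ is continuous and $\db u=\db F$, so $f$ is entire. By \eqref{K} and
Young's inequality for convolutions, $e^{-\pi|y|}u\in L^2(dA)$. In view of \eqref{hardy},
\eqref{r} and \eqref{finite}, it follows that
$(1+|z|)^{-3/2}e^{-\pi|y|}f\in L^2(dA)$ and $f\in L^2(S_{8h},dA)$. By the mean value
inequality, $f\in PW_\pi$. Also, \eqref{K} and the Cauchy--Schwarz inequality give
\begin{equation}\label{u}
|u(iy)|\lesssim e^{\pi y}y^{-A-2}\lesssim y^{-2}|G(iy)|,\qquad y\ge12h .
\end{equation}

Define
$$
\Gamma=\{\lambda\in\Lambda:\ \dist(\re\lambda,\EE)\le L+2\},\qquad
\Lambda_1=\Gamma\cup\{\lambda_j\}.
$$
Let $\lambda\in\Lambda\setminus\Lambda_1$. Then $\Psi_1(\lambda)\ne0$ and $Y$ is
holomorphic near $\lambda$, so $F(\lambda)=0$. Moreover $K(\lambda,\zeta)=0$ for all
$\zeta$ in the support of $\db F$, so $u(\lambda)=0$. Therefore $f$ vanishes on
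$\Lambda\setminus\Lambda_1$.

\medskip\noindent
{\bf Step 5. Construction of the functional.}
Put $\Psi_2=\chi_\Gamma\Psi_1$, with $\chi_\Gamma$ from \eqref{cut}. This function is
smooth, vanishes on $\Lambda_1$, and is holomorphic in every disc $D(\lambda,\delta/2)$,
$\lambda\in\Lambda$. So $|G|\asymp\omega$ on the support of $\db\Psi_2$, which lies in
$S_{4h}$. By \eqref{psi1},
$$
|\db\Psi_2(z)|\lesssim a(x)+m(x)\,\mathbf 1_{\{\dist(x,\EE)\le L+3\}} .
$$
Since $m/\omega$ is tempered and $\EE$ is a union of unit intervals, \eqref{cost} shows
that $\db\Psi_2/G\in L^2(dA)$. Hence
$$
\LL(g)=\frac1\pi\int\frac{g(\zeta)}{G(\zeta)}\,\db\Psi_2(\zeta)\,dA(\zeta)
$$
is a bounded functional on $PW_\pi$.

Outside $S_{4h}$ we have $|\Psi_2|\asymp|\Ca\psi|$. So $\Psi_2$ has polynomial growth and
$\Psi_2(iy)\to0$. Also $\db\Psi_2/(1+|z|)\in L^1(dA)$, because
$\omega/(1+|x|)\in L^2(\R)$. Lemma \ref{pomp} now gives
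$$
\LL\Big(\frac G{z-\lambda}\Big)=-\Psi_2(\lambda)=0,\qquad\lambda\in\Lambda_1 .
$$

It remains to compute $\LL(f)$. The product $f\Psi_2$ vanishes on all of $\Lambda$ and is
holomorphic near it, so $\Phi=f\Psi_2/G$ is smooth. It has polynomial growth by Lemma
\ref{basic}(b) and the maximum principle, and $\db\Phi=(f/G)\,\db\Psi_2\in L^1(dA)$. For
$z=i2^k$ and $k\to\infty$, \eqref{finite} and \eqref{u} yield
$$
z\Phi(z)=Y(z)-\frac{z\,u(z)\Psi_1(z)}{G(z)}\longrightarrow1 .
$$
Thus Lemma \ref{pomp} applies to $\Phi$. By dominated convergence,
$$
\LL(f)=\frac1\pi\int\db\Phi\,dA=\lim_{k\to\infty}i2^k\,\Phi(i2^k)=1 .
$$
All three conditions in \eqref{fail2} hold, and $\Lambda$ is not hereditarily complete.
\end{proof}
\bigskip

\section{Logarithmic length and explicit conditions}\label{s5}

If $\psi\ge0$ and $\psi\not\equiv0$, then $\Ca\psi$ is automatically outer, and Theorem
\ref{main} is easy to apply. By Remark \ref{up} it is enough to check \eqref{crit} with
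$\Ca\psi(x)$ in place of $\Ca\psi(x+i)$. The positive results come from the identity
\eqref{id}, and we begin with two which hold for all exact sets. Put $J_0=(-2,2)$ and
$J_k=\{2^k\le|x|<2^{k+1}\}$ for $k\ge1$.

\begin{theorem}\label{loglen}
Let $\Lambda\subset\Cm$ be exact and not hereditarily complete. Then there is a set
$E\subset\R$ of finite logarithmic length such that
$$
\int_{\R\setminus E}\frac{|G(x)|^2}{x^2+s^2}\,dx
=o\bigg(\int_{\R}\frac{|G(x)|^2}{x^2+s^2}\,dx\bigg),\qquad s\to\infty .
$$
\end{theorem}

\begin{proof}
Let $f,\Psi,X$ be as in Proposition \ref{ident}, let $V$ be given by \eqref{V}, and write
$w(J)=\int_J|G|^2$. By \eqref{id}, the function
$$
g=\frac{|G|^2}{(1+x^2)|\Psi|^2}=\frac{\im(-1/X)}{\pi(1+x^2)}
$$
is integrable on $\R$. For $k\ge2$ put $J_k^*=J_{k-1}\cup J_k\cup J_{k+1}$ and
$\eps_k=\int_{J_k^*}(|f|^2+g)$. Choose $\tau_k\to\infty$ with $\sum\tau_k\eps_k<\infty$.

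For $x\in J_k$, the part of $\Psi(x)$ coming from $\R\setminus J_k^*$ is
$O(V(2^k)^{1/2})$. The remaining part is the Cauchy integral of a function of $L^1$ norm
at most $(\eps_kw(J_k^*))^{1/2}$. By the weak type $(1,1)$ inequality there is a set
$E_k\subset J_k$ with $|E_k|\lesssim\tau_k\eps_k2^k$ such that
$$
|\Psi|^2\lesssim V(2^k)+\frac{w(J_k^*)}{\tau_k^2\eps_k4^k}
\qquad\text{on }J_k\setminus E_k .
$$
The set $E=\bigcup E_k$ has finite logarithmic length. Multiplying by $(1+x^2)g$ and
integrating, we get
$$
w(J_k\setminus E)\lesssim\eps_k4^kV(2^k)+\tau_k^{-2}w(J_k^*).
$$
Divide by $4^k+s^2$, note that $4^kV(2^k)\le(4^k+s^2)V(s)$, and sum over $k>k_0$. This
gives
$$
\int_{\R\setminus E}\frac{|G(x)|^2}{x^2+s^2}\,dx\le\frac{C(k_0)}{s^2}
+C\Big(\sum_{k>k_0}\eps_k+\sup_{k>k_0}\tau_k^{-2}\Big)V(s).
$$
Since $s^2V(s)\to\infty$ and $k_0$ is arbitrary, the theorem follows.
\end{proof}

If $|G|^2\in(A_\infty)$, then $w(E\cap J_k)=o(w(J_k))$ for every set $E$ of finite
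logarithmic length. So $(A_\infty)$ may replace $(A_2)$ in the sufficient condition for
hereditary completeness from \cite{gt,bl}. The next lemma should be compared with the
zero density theorem \cite[Theorem 1.2]{bbb1}.

\begin{lemma}\label{sparse}
Let $\Lambda\subset\Cm$ be exact, let $f$ satisfy \eqref{fail1}, and put
$\Lambda_1=\{\lambda\in\Lambda: f(\lambda)\ne0\}$. Then
$\sum_{\lambda\in\Lambda_1}(1+|\lambda|)^{-1}<\infty$.
\end{lemma}

\begin{proof}
The set of poles of $\phi=f/G$ is $\Lambda_1$, and $X=\phi\Psi$ by \eqref{id}. The
function $X$ has no zeros off $\R$. For each real $\rho$ we have $|X(\rho+iy)|\gtrsim y$
as $y\to0+$, while $\Psi(\rho+iy)$ stays bounded. Hence all zeros $\rho$ of $\phi$ are
real and simple, and they satisfy $f(\rho)=X(\rho)=0$. By partial fractions, the
functions $f_\rho=f/(z-\rho)\in PW_\pi$ are pairwise orthogonal. Thus, for $\rho\ne\rho'$
and every real $\alpha$,
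$$
\sum_{n\in\Z}\frac{|f(n+\alpha)|^2}{(n+\alpha-\rho)(n+\alpha-\rho')}=0,
$$
provided that $\rho,\rho'\notin\Z+\alpha$. If $|\rho-\rho'|<1$, some $\alpha$ makes all
denominators positive. So the zeros are $1$-separated, and
$$
\sum_\rho\|f_\rho\|^2\lesssim\sum_\rho\int_\R\frac{|f(x+i)|^2}{|x+i-\rho|^2}\,dx<\infty .
$$
Bessel's inequality for the reproducing kernel at a point where $f\ne0$ gives
$\sum_\rho(1+|\rho|)^{-2}\|f_\rho\|^{-2}<\infty$. By the Cauchy--Schwarz inequality,
$\sum_\rho(1+|\rho|)^{-1}<\infty$.

Finally, $|1/\phi|=|\Psi/X|\lesssim(1+|z|)^3y^{-2}$. Let $n_0$ and $n_\infty$ be the
counting functions of the zeros and the poles of $\phi$. By Jensen's formula,
$$
\int_1^r\frac{n_\infty(t)}t\,dt\le\int_1^r\frac{n_0(t)}t\,dt+O(\log(2+r)).
$$
It remains to multiply by $r^{-2}$ and integrate over $r>1$.
\end{proof}

We now treat weights which are of size one off a set $E$. Nothing is assumed about the
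shape of $E$. The second condition in \eqref{spread} only prevents $E$ from being much
larger than the set which carries the mass of $\omega^2$.

\begin{theorem}\label{explicit}
Let $\Lambda$ be tempered with weight $\omega\gtrsim1$, and let
$\int_{J_k}\omega^2\asymp2^k\kappa_k$, where $\kappa_{k+1}/\kappa_k\to1$.
\begin{enumerate}
\item[(a)] If $\sum_k\kappa_k^{-1/3}=\infty$, then $\Lambda$ is hereditarily complete.
\item[(b)] Let $E\subset\R$ be a measurable set such that
\begin{equation}\label{spread}
\omega\lesssim1\ \text{ on }\R\setminus E,\qquad
|E\cap J_k|\cdot\sup_{J_k}\omega^2\lesssim2^k\kappa_k .
\end{equation}
Then $\Lambda$ is hereditarily complete if and only if
$$
\int_E\frac{dx}{1+|x|}+\sum_k\kappa_k^{-1/3}=\infty .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $\kappa_j\lesssim2^{|j-k|/10}\kappa_k$ for all $j,k$.

\medskip\noindent
{\bf Step 1. If synthesis fails, the series converges.}
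Take $f,\Psi,X,\phi$ and $\Lambda_1$ as in Lemma \ref{sparse}. Let
$U_k=\{z: x\in J_k,\ \dist(z,\Lambda_1)\le1\}$. By that lemma the numbers
$$
e_k=\int_{J_k}|f|^2dx+\int_{U_k}|f|^2dA+2^{-k}\int_{U_k}dA
$$
are summable. So are the larger numbers $\eps_k=\sum_j2^{-|j-k|/10}e_j$, which satisfy
$\eps_j\le2^{|j-k|/10}\eps_k$.

Since $\omega\gtrsim1$, the proof of Lemma \ref{basic} gives $|G|\gtrsim e^{\pi|y|}$ away
from $\Lambda$. Therefore $\phi(iy)\to0$, and Lemma \ref{pomp} applies to
$\chi_{\Lambda_1}\phi$, whose $\db$-derivative is $O(|f|)$ and is supported in
$\bigcup U_j$. For large $k$ we obtain
$$
|\phi(i2^k)|\lesssim\sum_j\frac{1}{2^j+2^k}\int_{U_j}|f|\,dA
\le\sum_j\frac{\eps_j2^{j/2}}{2^j+2^k}\lesssim\eps_k2^{-k/2}.
$$
Also,
$$
|\Psi(i2^k)|\lesssim\sum_j\frac{(\eps_j\kappa_j2^j)^{1/2}}{2^j+2^k}
\lesssim(\eps_k\kappa_k)^{1/2}2^{-k/2}.
$$
But $\phi\Psi=X$ and $|X(i2^k)|\asymp2^{-k}$. Hence $\kappa_k^{-1/3}\lesssim\eps_k$, which
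proves (a).

\medskip\noindent
{\bf Step 2. If synthesis fails, $E$ has finite logarithmic length.}
Let $E'$ be the set given by Theorem \ref{loglen}. By Lemma \ref{basic},
$\int_{J_k}|G|^2\asymp2^k\kappa_k$ and $V(2^k)\lesssim2^{-k}\kappa_k$. Hence
$\int_{J_k\setminus E'}|G|^2=o(2^k\kappa_k)$, and so
$\int_{J_k\cap E'}\omega^2\gtrsim2^k\kappa_k$ for large $k$. Now \eqref{spread} gives
$|E\cap J_k|\lesssim|E'\cap J_k|$ for large $k$.

\medskip\noindent
{\bf Step 3. If both quantities are finite, synthesis fails.}
We verify condition (ii) of Theorem \ref{main}. Let $\xi_k$ be independent and uniformly
distributed on $[1,2]$. Put
$$
\psi_k=\kappa_k^{-2/3}2^{-k/2}\omega^2\mathbf 1_{J_k},\qquad
\psi_*=\frac{\omega\mathbf 1_E}{(1+|x|)^{1/2}}+\sum_k\xi_k\psi_k,\qquad
\Psi_*=\Ca\psi_* .
$$
Since $\int\psi_k^2/\omega^2\asymp\kappa_k^{-1/3}$, we have $\psi_*/\omega\in L^2(\R)$. To
smooth out the places where $\Psi_*$ is small, let $B(z)=i(1-iz)^{-1/2}$ and
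$$
\Psi=\frac{(\Psi_*+B)^2}{\Psi_*+2B}=\Psi_*+\frac{B^2}{\Psi_*+2B},\qquad y>0 .
$$
We have $\im\Psi_*\ge0$ and $\pi/4\le\arg B\le3\pi/4$. Hence $\Psi_*+B$, $\Psi_*+2B$ and
$\Psi$ are outer, and each has modulus $\asymp|\Psi_*|+|B|$.

For $x\in J_k$ and $k\ge2$, the number $\Ca\psi_{k-2}(x)$ is real and has modulus
$\asymp\kappa_k^{1/3}2^{-k/2}$. Averaging over $\xi_{k-2}$, with the other variables
fixed, we get
$$
\Ex\,\big(|\Psi_*(x)|+|B(x)|\big)^{-2}\lesssim
\kappa_k^{-1/3}2^{k/2}\int_\R\frac{dt}{(|t|+2^{-k/2})^2}\lesssim2^k\kappa_k^{-1/3}.
$$
So the numbers $\xi_k$ can be fixed in such a way that
\begin{equation}\label{avg}
\int_\R\frac{dx}{(1+x^2)(|\Psi_*|+|B|)^2}<\infty .
\end{equation}
Since $|B(x)|^4=(1+x^2)^{-1}$, the bounded function $B^2/(\Psi_*+2B)$ belongs to $H^2$.
It is therefore the Cauchy integral of a real function in $L^2(\R)$. As $\omega\gtrsim1$,
we conclude that $\Psi=\Ca\psi$ with $\psi$ real and $\psi/\omega\in L^2(\R)$.

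The function $\omega^2(1+x^2)^{-1}|\Psi|^{-2}$ is integrable over $\R\setminus E$ by
\eqref{spread} and \eqref{avg}. On $E$ it is $O((1+|x|)^{-1})$, because
$|\Psi|\gtrsim\im\Psi_*=\pi\psi_*$. By Remark \ref{up}, \eqref{crit} holds.
\end{proof}

The criterion also gives a sharp integrability test.

\begin{corollary}
If $\Lambda$ is tempered with weight $\omega$ and $\omega/(1+|x|)\in L^{2/3}(\R)$, then
$\Lambda$ is not hereditarily complete. The exponent $2/3$ cannot be increased.
\end{corollary}

\begin{proof}
Let $\psi=\omega^{4/3}(1+|x|)^{-1/3}$ and $\Psi_t=\Ca(\psi+t\mathbf 1_{[-1,1]})$. We have
$\im\Psi_t\ge\pi\psi$ on $\R$. For $|x|>2$ the number $\Ca\mathbf 1_{[-1,1]}(x)$ is real
and has modulus $\asymp1/|x|$. Hence
$\int_0^1|\Psi_t(x)|^{-2}dt\lesssim(1+|x|)/\psi(x)$ on $\R$. Since
$$
\frac{\psi^2}{\omega^2}=\frac{\omega^2}{(1+|x|)\psi}
=\Big(\frac{\omega}{1+|x|}\Big)^{2/3},
$$
condition (ii) of Theorem \ref{main} holds for some $t\in[0,1]$.

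Now take $\omega=(1+|x|)^{-1/2}$. Then $\omega/(1+|x|)\in L^p(\R)$ for all $p>2/3$. Here
$V(s)\asymp s^{-2}\log s$ for large $s$, and a set of finite logarithmic length
contributes only $O(s^{-2})$. By Theorem \ref{loglen} synthesis holds.
\end{proof}
\bigskip

\section{Example with frequencies outside a strip}\label{s6}

For general complex frequencies there can be no criterion which depends only on the size
of $G$.

\begin{theorem}\label{complex}
There are exact sets $\Lambda\subset\R$ and $\tilde\Lambda\subset\{y\le0\}$ whose
generating functions satisfy $|G(x+i)|\asymp|\tilde G(x+i)|\asymp\omega(x)$ with a
tempered $\omega$, such that $\Lambda$ is hereditarily complete and $\tilde\Lambda$ is
not.
\end{theorem}

\begin{proof}
Define a tempered weight by
$$
\omega^2(x)=1+\sum_{k\ge1}\frac{k^32^k}{(1+|x-2^k|)^2},
$$
and let $\Lambda$ be the real set given by Lemma \ref{atom}. Theorem \ref{explicit}(a)
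applies with $\kappa_k=(k+1)^3$, so $\Lambda$ is hereditarily complete.

Put $M_0=1$ and, for $k\ge1$,
$$
M_k=2^{k/2}k^{3/4},\qquad t_k=-i\,2^k\frac{M_{k-1}}{M_k},\qquad
\Pi(z)=\prod_{k\ge1}\Big(1-\frac z{t_k}\Big).
$$
The points $t_k$ are distinct and $|t_k|\asymp2^k$. So $\Pi$ has order zero,
$|\Pi(x+i)|\asymp|\Pi(x)|$, and $|(\log|\Pi|)'(x)|\lesssim\log(2+|x|)/(1+|x|)$. Let $G_0$
be the function which Lemma \ref{atom} assigns to $\omega/|\Pi|$. Put
$\tilde G=G_0\Pi$, and let $\tilde\Lambda$ be its zero set. Then
$|\tilde G(x+i)|\asymp\omega(x)$, and $\tilde G/(z-\lambda)\in PW_\pi$ for
$\lambda\in\tilde\Lambda$. Suppose that $T$ is entire and $\tilde GT\in PW_\pi$. By the
lower bound for $G_0$, the function $\Pi T$, and hence $T$, has order at most $1/2$. As
$\omega\ge1$, $T$ is square integrable on the line $y=1$, and so $T=0$. Thus
$\tilde\Lambda$ is exact, and $\tilde G$ is its generating function up to a constant
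factor.

For $k\ge0$ choose real points $\rho_k$ with $|\rho_k-2^k|\le1/10$, at distance
$\gtrsim1$ from the zeros of $G_0$. Put
$$
u(z)=\prod_{k\ge1}\frac{1-z/t_k}{1-z/\rho_k},\qquad
f(z)=\frac{\tilde G(z)}{u(z)}=G_0(z)\prod_{k\ge1}\Big(1-\frac z{\rho_k}\Big).
$$
Since $\prod_{j\le k}\rho_j/|t_j|\asymp M_k$, we have
$$
|u(z)|\lesssim\frac{2^kM_k}{|z-\rho_k|},\qquad \tfrac34\,2^k\le|z|\le\tfrac32\,2^k,
$$
and the reverse estimate holds for real $z$. The integral of $|f|^2$ over the real points
of this annulus is thus $O(2^kM_k^{-2})=O(k^{-3/2})$. Hence $f\in PW_\pi$. It vanishes on
$\tilde\Lambda\setminus\{t_k\}$.

The function $u/(z-\rho_0)$ tends to zero on the circles $|z|=\frac32 2^k$, so
$$
\frac{u(z)}{z-\rho_0}=\sum_{k\ge0}\frac{c_k}{z-\rho_k},\qquad
c_0=u(\rho_0),\quad|c_k|\lesssim M_k .
$$
For $k\ge1$ we have $|\tilde G(\rho_k)|^2\asymp k^32^k$, and so
$|c_k/\tilde G(\rho_k)|^2\lesssim k^{-3/2}$. Therefore
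$\LL(g)=\sum_{k\ge0}c_kg(\rho_k)/\tilde G(\rho_k)$ is a bounded functional on $PW_\pi$. It
annihilates each $\tilde G/(z-t_j)$, because $u(t_j)=0$, and $\LL(f)=1$. This is
\eqref{fail2} with $\Lambda_1=\{t_k\}$.
\end{proof}
\bigskip

\section{A remark on mixed systems and Riesz bases}\label{s7}

By \cite[Theorem 5.1]{bbk}, a mixed system with real frequencies is complete if its
exponential part is contained in a Riesz basis of exponentials with real frequencies whose
generating function $F$ has bounded derivative on its zero set. The closing question of
that paper is whether the condition on $F'$ is needed. It is, as one sees by adapting the
construction of incomplete biorthogonal systems in \cite{bb}.

\begin{proposition}
There is an exact set $\Lambda\subset\R$ with an incomplete mixed system whose
exponential part is contained in a Riesz basis of exponentials with real frequencies.
\end{proposition}

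\begin{proof}
Let $F(z)=z\prod_{n\ge1}\big(1-z^2(n-\frac18)^{-2}\big)$. Its zeros give a Riesz basis by
Kadets' $1/4$ theorem. By Stirling's formula, $|F(z)|\asymp|z|^{1/4}e^{\pi|y|}$ for
$|y|\ge1$, and $|F'(\zeta_k)|\asymp2^{k/4}$ at the zeros $\zeta_k=2^k-\frac18$, $k\ge1$.
Put
$$
u(z)=\sum_{k\ge1}\frac{c_k}{\zeta_k-z},\qquad G=Fu .
$$
Here $c_k=1$ for $k\ge2$, and $c_1>0$ is chosen so that $u$ and $F$ have no common zeros.
Then $G$ is entire, and its zero set $\Lambda$ consists of real simple zeros. Since
$u(x+i)$ is bounded, $G/(z-\lambda)\in PW_\pi$ for $\lambda\in\Lambda$. Suppose that $T$
is entire and $GT\in PW_\pi$. The estimate $|u(z)|\gtrsim|y|(1+|z|)^{-2}$ shows that $T$
is a polynomial. Since $|G(\zeta_k)|=c_k|F'(\zeta_k)|\to\infty$, we get $T=0$. So
$\Lambda$ is exact.

Let $\Lambda_1$ be the zero set of $u$, let $f=F/(z-\zeta_1)$, and let
$\LL(g)=\sum_kg(\zeta_k)/F'(\zeta_k)$. This functional is bounded, $\LL(f)=1$, and
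$\LL(G/(z-\lambda))=-u(\lambda)=0$ for $\lambda\in\Lambda_1$. So \eqref{fail2} holds. The
exponential part of the mixed system corresponds to $\Lambda\setminus\Lambda_1$, which
consists of zeros of $F$.
\end{proof}

Our proof of Theorem \ref{main} uses \eqref{temp} in an essential way, to bound the
degree of the local polynomials and the gaps of $\Lambda$. Theorem \ref{complex} shows
that some restriction on $\Lambda$ is unavoidable, but it leaves the following open.

\begin{question}
Is hereditary completeness of an arbitrary exact set $\Lambda\subset\R$, possibly with
unbounded gaps and clusters, determined by the size of $|G(x+i)|$\textup?
\end{question}

\end{document}
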